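\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\fl}[1]{\lfloor#1\rfloor}
\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\N{\mathbb{N}}
\def\mE{\mathbf{E}}\def\mP{\mathbf{P}}
\def\mVar{\mathbf{Var}}\def\mCov{\mathbf{Cov}}
\def\cF{\mathcal{F}}\def\cN{\mathcal{N}}
\def\e{\varepsilon}\def\wt{\widetilde}
\def\fluc{\overline{h}}

\begin{document}

\title[Fluctuations of the harness process]{A short proof of Edwards--Wilkinson fluctuations for the harness process}
\author{Claude}
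\date{Autonomous unpublished manuscript}
\keywords{Harness, Edwards--Wilkinson universality, random walk, potential kernel, strong mixing, tightness}

\begin{abstract}
Sepp\"al\"ainen and Zhai proved that the height fluctuations of Hammersley's one-dimensional harness process converge to the solution of the additive stochastic heat equation, for i.i.d., strongly mixing, and equilibrium initial increments. We give a short proof of their theorem, both for finite-dimensional distributions and on path space. It rests on one covariance identity and on Minkowski's inequality, and uses no local limit theorem. The noise needs two moments instead of four for the first statement, and more than six instead of twelve for the second. The exponent six cannot be lowered.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{serial harness} of Hammersley \cite{hamm} is a random interface that alternately averages its own heights and receives independent noise. In one dimension the rule is
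\be\label{harness}
h_{m+1}(x)=\sum_{y\in\Z}p(y-x)h_m(y)+\xi_{m+1}(x),\qquad m\in\Z_+,\ x\in\Z,
\ee
with a random walk kernel $p$ and centered i.i.d.\ variables $\xi_m(x)$. For a continuous-time version, Hsiao \cite{hsiao} found that one-dimensional heights fluctuate on the scale of the fourth root of time. Ferrari and Niederhauser \cite{FN} represented the heights as averages along backward random walks.

Sepp\"al\"ainen and Zhai \cite{SZ} (see also \cite{zhai}) identified the scaling limit of \eqref{harness} as the stochastic heat equation with additive noise. This placed the harness in the Edwards--Wilkinson class, together with independent walks \cite{kumar,sepp} and the random average process \cite{BRS}. Their theorem allows correlated initial increments and includes convergence in a two-parameter Skorohod space. The proof finds the covariance through the local central limit theorem and Riemann sums. It handles mixing initial data with a central limit theorem for weighted sums \cite{PU}, and equilibrium data with a separate truncation of the infinite past. Tightness comes from twelfth moment estimates, case by case, and a two-scale criterion from \cite{kumar}.

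Joseph \cite{joseph} later proved an invariance principle for nonlinear discrete heat equations, by coarse graining, a coupling with white noise, and a local limit theorem. For the harness it recovers the case of i.i.d.\ initial increments.

We reprove the fluctuation theorem of \cite{SZ} in full. Let $X_u$ be the endpoint of the dual walk from the space-time point $u$, with all these walks built from one sequence of steps, and let $\wt X$ be an independent copy of $X$. The height is the sum of a linear term, a noise term $N(u)$, and the average $E\,g(X_u)$ of the centered initial height $g$. Two observations do the work.

(i) Uniformly in $u$ and $u'$, the covariance of $N(u)$ and $N(u')$ is a constant multiple of
\[ E\abs{X_u-\wt X_{u'}}-E\abs{X_u-X_{u'}}+O(1). \]
The ordinary central limit theorem now gives the limiting covariance, and the triangle inequality gives the increment bound needed for tightness.

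(ii) By Minkowski's inequality, averaging over the walk does not increase $L^\kappa$ norms. So the limit and the increment bound for $E\,g(X_u)$ are inherited from $g$, by one argument for all three kinds of initial data. No weighted sums of dependent variables need to be studied.

Several ingredients are old. The decomposition of the height is that of \cite{FN,SZ}. Behind (i) is the potential kernel of the symmetrized walk, whose Fourier analysis is classical \cite{spitzer}. This kernel appears in \cite{BRS}, and \cite{joseph,SZ} use it to bound increments. The spectral density of Section \ref{sec:cov} is also in \cite{SZ}. An i.i.d.\ initial height is replaced by Brownian motion in \cite{sepp}, through Skorohod embedding. The martingale decomposition in Lemma \ref{lm-g-mom} goes back to Gordin \cite{gordin} and McLeish \cite{mcleish}, and the chaining in Lemma \ref{lm-chain} is Kolmogorov's. Our contribution is the route through (i) and (ii), and the weaker moment assumptions that come with it.

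Apart from textbook facts we quote one result: the classical invariance principle for partial sums of a strongly mixing sequence \cite{DMR}. It does not involve the dynamics, and what we use of it is the time-zero case of the theorem to be proved. No result of \cite{SZ} is used. The classification of invariant distributions in \cite{SZ} is a separate matter that we do not revisit.

\subsection*{Organization of the paper}
Section \ref{sec:model} sets up the process and Section \ref{sec:results} states the theorem in its two forms. The covariances are computed in Section \ref{sec:cov}. Section \ref{sec:fd} proves finite-dimensional convergence, and Section \ref{sec:tight} convergence on path space.

\subsection*{Notation and conventions}
We write $\Z_+=\{0,1,2,\dotsc\}$ and $\iota=\sqrt{-1}$. The symbols $\mP$, $\mE$, $\mVar$, $\mCov$ and the $L^\kappa$ norm $\norm{\cdot}_\kappa$ refer to the noise and the initial height. The plain $E$ averages only over the dual walks or their Brownian limits. Constants $C$ and bounds $O(\cdot)$ never depend on $n$ or on lattice points.

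\section{The harness process and its initial distributions}\label{sec:model}

\subsection{The model}
Throughout, $p$ is a finitely supported probability vector on $\Z$ of span 1: the differences of the points of its support generate $\Z$. Its $k$-step transition probabilities are $p^k(x,y)$, and
\[ b=-\sum_x xp(x),\qquad \sigma_1^2=\sum_x(x+b)^2p(x),\qquad \phi(\theta)=\sum_xp(x)e^{\iota\theta x}. \]
Span 1 implies that $\sigma_1^2>0$ and that $\abs{\phi(\theta)}<1$ for $0<\abs\theta\le\pi$. The variables $\{\xi_m(x)\}_{m,x\in\Z}$ are i.i.d.\ with mean zero and variance $\sigma_\xi^2<\infty$. Put $\varrho_*=\sigma_\xi^2/\sigma_1^2$.

\subsection{Initial distributions}
The initial height is independent of $\{\xi_m\}_{m\ge1}$ and has $h_0(0)=0$. Its increments $\eta_0(x)=h_0(x)-h_0(x-1)$ form a stationary sequence with mean $\mu_0$ and strong mixing coefficients
\[ \alpha(j)=\sup\abs{\mP(A\cap A')-\mP(A)\mP(A')},\qquad j\in\Z_+, \]
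where $A$ ranges over $\sigma\{\eta_0(x):x\le0\}$ and $A'$ over $\sigma\{\eta_0(x):x\ge j\}$. We consider three cases.

\smallskip
(a) The $\eta_0(x)$ are i.i.d.\ with finite variance.

\smallskip
(b) For some $\delta>0$, $\mE\abs{\eta_0(0)}^{2+\delta}<\infty$ and $\sum_{j\ge0}(j+1)^{2/\delta}\alpha(j)<\infty$.

\smallskip
(c) The sequence $\eta_0$ has the equilibrium law, namely that of
\be\label{equil}
\eta_0(x)=\sum_{k\ge0}\sum_{y\in\Z}\xi_{-k}(y)\bigl[p^k(x,y)-p^k(x-1,y)\bigr],\qquad x\in\Z.
\ee

Lemma \ref{lm-equil} shows that this series converges. Only the law of $\eta_0$ matters, so in case (c) we take \eqref{equil} as its definition.

\subsection{The dual walks}
Let $S$ and $\wt S$ be independent $p$-walks from $0$. For $u=(m,x)\in\Z_+\times\Z$ put $X_u=x+S_m$ and $\wt X_u=x+\wt S_m$. Let $g(x)=h_0(x)-\mu_0x$. Iteration of \eqref{harness} gives
\be\label{dual} h_m(x)=\mu_0(x-mb)+G(u)+N(u), \ee
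where
\[ G(u)=E\,g(X_u),\qquad N(u)=\sum_{k=1}^m\sum_{y\in\Z}p^{m-k}(x,y)\xi_k(y). \]
The fields $G$ and $N$ are centered and independent.

\section{Height fluctuations}\label{sec:results}

For $z=(t,r)\in\R_+\times\R$ define
\be\label{hbar}
\fluc_n(z)=n^{-1/4}\bigl\{h_{\fl{nt}}\bigl(\fl{r\sqrt n}+\fl{ntb}\bigr)-\mu_0r\sqrt n\,\bigr\}.
\ee
To describe the limit, let $\beta$ be a standard Brownian motion, put $Y(t,r)=r+\sigma_1\beta(t)$, and let $\wt Y$ be an independent copy of $Y$. Set
\begin{align*}
\Gamma_1(z,z')&=\tfrac12E\bigl[\,\abs{Y(z)-\wt Y(z')}-\abs{Y(z)-Y(z')}\,\bigr],\\
\Gamma_2(z,z')&=\tfrac12E\bigl[\,\abs{Y(z)}+\abs{Y(z')}-\abs{Y(z)-\wt Y(z')}\,\bigr].
\end{align*}
These are the kernels of \cite{SZ}. There they are written, for $z=(s,q)$ and $z'=(t,r)$, as
\begin{align*}
\Gamma_1&=\Psi_{\sigma_1^2(t+s)}(r-q)-\Psi_{\sigma_1^2\abs{t-s}}(r-q),\\
\Gamma_2&=\Psi_{\sigma_1^2s}(-q)+\Psi_{\sigma_1^2t}(r)-\Psi_{\sigma_1^2(t+s)}(r-q),
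\end{align*}
with $\Psi_v(x)=E(\beta(v)-x)^+$. The two forms agree because $\Psi_v(x)=\frac12(E\abs{\beta(v)-x}-x)$.

\begin{theorem}\label{thm-fd}
In each of the cases {\rm(a)}, {\rm(b)} and {\rm(c)}, the series $\varrho_0=\sum_x\mCov[\eta_0(0),\eta_0(x)]$ converges absolutely and $\varrho_0\ge0$. In case {\rm(c)}, $\varrho_0=\varrho_*$. As $n\to\infty$, $\fluc_n$ converges in finite-dimensional distributions to the centered Gaussian process $Z$ with covariance $\varrho_*\Gamma_1+\varrho_0\Gamma_2$.
\end{theorem}

The process $Z$ has a continuous version. It is the mild solution of $\partial_tZ=\frac12\sigma_1^2\partial_r^2Z+\sqrt{\varrho_*}\,\dot W$ started from $\sqrt{\varrho_0}B$, where $\dot W$ is space-time white noise and $B$ is an independent two-sided Brownian motion.

Fix $Q=[0,T]\times[-R,R]$. Let $D_2$ be the Skorohod space of functions on $Q$ that have limits in all four quadrants and are continuous from the upper right \cite{BW}. It is separable, and its metric is dominated by the uniform distance. If $b<0$, then $t\mapsto\fl{ntb}$ is left-continuous, and we take its right-continuous version in \eqref{hbar} to get paths in $D_2$. The proofs use only that the rounding errors are bounded, so they hold for either version.

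\begin{theorem}\label{thm-path}
In the setting of Theorem \ref{thm-fd}, let $\kappa>6$ and $\mE\abs{\xi_0(0)}^\kappa<\infty$. In case {\rm(a)} assume also that $\mE\abs{\eta_0(0)}^\kappa<\infty$. In case {\rm(b)} assume also that, for some $\lambda>\kappa$,
\be\label{mix} \mE\abs{\eta_0(0)}^\lambda<\infty\qquad\text{and}\qquad\sum_{j\ge0}\alpha(j)^{1/\kappa-1/\lambda}<\infty. \ee
Then $\fluc_n\Rightarrow Z$ in $D_2$.
\end{theorem}

\begin{remark}[Comparison of hypotheses]
Theorem \ref{thm-fd} is \cite[Theorem 3.1]{SZ} without its fourth moment assumption on the noise. Theorem \ref{thm-path} with $\kappa=8$ contains \cite[Theorem 3.4]{SZ}. That theorem assumes twelve moments for the noise and, in case (a), for $\eta_0$. In case (b) it assumes $12+\delta$ moments for $\eta_0$ and $\sum_j(j+1)^{10+132/\delta}\alpha(j)<\infty$. This implies (b), and also $\alpha(j)\le C(j+1)^{-10(12+\delta)/\delta}$. With $\lambda=12+\delta$ we have $\frac18-\frac1\lambda=\frac{4+\delta}{8(12+\delta)}$, so the terms of the series in \eqref{mix} are at most $C(j+1)^{-5/4}$.
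\end{remark}

\section{Proofs for the covariances}\label{sec:cov}

For $x\in\Z$ the Fej\'er polynomial
\[ F_x(\theta)=\frac{1-\cos x\theta}{1-\cos\theta}=\Bigl\lvert\sum_{0\le j<\abs x}e^{\iota j\theta}\Bigr\rvert^2 \]
has $F_x(0)=x^2$ and mean value $\abs x$ over $[-\pi,\pi]$. Hence
\[ \frac{1-\abs{\phi(\theta)}^2}{1-\cos\theta}=E\,F_{S_1-\wt S_1}(\theta) \]
is an even trigonometric polynomial. It equals $2\sigma_1^2$ at $0$ and is positive on the rest of $[-\pi,\pi]$. Consequently
\[ f(\theta)=2\sigma_\xi^2\,\frac{1-\cos\theta}{1-\abs{\phi(\theta)}^2} \]
is smooth, even and $2\pi$-periodic, with $f(0)=\varrho_*$.

\begin{lemma}\label{lm-cov}
Uniformly over $u,u'\in\Z_+\times\Z$,
\be\label{cov}
\mCov[N(u),N(u')]=\frac{\varrho_*}2\Bigl(E\abs{X_u-\wt X_{u'}}-E\abs{X_u-X_{u'}}\Bigr)+O(1).
\ee
\end{lemma}

\begin{proof}
Define
\[ V(x)=\frac{\sigma_\xi^2}{\pi}\int_{-\pi}^\pi\frac{1-\cos x\theta}{1-\abs{\phi(\theta)}^2}\,d\theta=\frac1{2\pi}\int_{-\pi}^\pi F_x(\theta)f(\theta)\,d\theta. \]
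Since $f(\theta)-f(0)=O(\theta^2)$,
\be\label{V}
V(x)-\varrho_*\abs x=\frac1{2\pi}\int_{-\pi}^\pi(1-\cos x\theta)\,\frac{f(\theta)-f(0)}{1-\cos\theta}\,d\theta=O(1).
\ee
Let $u=(m,x)$ and $u'=(m',x')$, with $m\ge m'$ by symmetry. The Fourier transform of $p^k(x,\cdot\,)$ is $e^{\iota\theta x}\phi^k$. By Parseval's identity and a geometric sum,
\begin{align*}
\mCov[N(u),N(u')]&=\frac{\sigma_\xi^2}{2\pi}\int_{-\pi}^\pi e^{\iota\theta(x-x')}\phi^{m-m'}\sum_{j=0}^{m'-1}\abs\phi^{2j}\,d\theta\\
&=\frac{\sigma_\xi^2}{2\pi}\int_{-\pi}^\pi\frac{Ee^{\iota\theta(X_u-X_{u'})}-Ee^{\iota\theta(X_u-\wt X_{u'})}}{1-\abs\phi^2}\,d\theta.
\end{align*}
Taking real parts, this equals $\frac12E[V(X_u-\wt X_{u'})-V(X_u-X_{u'})]$. Now apply \eqref{V}.
\end{proof}

\begin{lemma}\label{lm-equil}
The series \eqref{equil} converges in $L^2$ and almost surely. It defines a centered stationary sequence whose covariances are absolutely summable with sum $\varrho_*$.
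\end{lemma}

\begin{proof}
By Parseval's identity the variances of its independent terms add up to
\[ \frac{\sigma_\xi^2}{2\pi}\int_{-\pi}^\pi\abs{1-e^{-\iota\theta}}^2\sum_{k\ge0}\abs\phi^{2k}\,d\theta=\frac1{2\pi}\int_{-\pi}^\pi f(\theta)\,d\theta<\infty, \]
so the series converges. Stationarity is inherited from the noise. The same computation gives $\mCov[\eta_0(0),\eta_0(x)]=\frac1{2\pi}\int_{-\pi}^\pi e^{\iota\theta x}f(\theta)\,d\theta$. The Fourier coefficients of the smooth function $f$ are absolutely summable with sum $f(0)$.
\end{proof}

\section{Height fluctuations: finite-dimensional limits}\label{sec:fd}

Let $u_n(z)=(\fl{nt},\fl{r\sqrt n}+\fl{ntb})$. Then $EX_{u_n(z)}=r\sqrt n+O(1)$, so \eqref{dual} gives
\be\label{split}
\fluc_n(z)=n^{-1/4}N(u_n(z))+n^{-1/4}G(u_n(z))+O(n^{-1/4}),
\ee
with a deterministic error that is uniform in $z$. Since $N$ and $G$ are independent, Theorem \ref{thm-fd} follows from Lemma \ref{lm-g} and Propositions \ref{pr-N} and \ref{pr-G} below.

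Put $Y_n(z)=n^{-1/2}X_{u_n(z)}$, and define $\wt Y_n$ from $\wt X$ in the same way. By the central limit theorem, for fixed $z$ and $z'$ the variables
\be\label{clt} Y_n(z),\qquad Y_n(z)-Y_n(z'),\qquad Y_n(z)-\wt Y_n(z') \ee
converge weakly to the same expressions in $Y$ and $\wt Y$. Their second moments are bounded in $n$, so their first absolute moments converge too.

By a \emph{weighted sum} we mean $U=\sum_ic_i\zeta_i$, where $\sum_ic_i^2<\infty$ and the $\zeta_i$ are centered i.i.d.\ variables of finite variance. We use the following standard form of Lindeberg's theorem.

\begin{lemma}\label{lm-lind}
If the weighted sums $U_n=\sum_ic_{n,i}\zeta_i$ satisfy $\sup_i\abs{c_{n,i}}\to0$ and $\mVar\,U_n\to v<\infty$, then $U_n\Rightarrow\cN(0,v)$.
\end{lemma}

\begin{proof}
We may assume that $\mVar\,\zeta_i=1$. Then $\log\mE e^{\iota\theta\zeta_i}=-\frac12\theta^2(1+o(1))$ as $\theta\to0$. So for fixed $\theta$, $\mE e^{\iota\theta U_n}=\exp\{-\frac12\theta^2(1+o(1))\sum_ic_{n,i}^2\}\to e^{-v\theta^2/2}$.
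\end{proof}

\begin{proposition}\label{pr-N}
The process $n^{-1/4}N(u_n(\cdot))$ converges in finite-dimensional distributions to the centered Gaussian process with covariance $\varrho_*\Gamma_1$.
\end{proposition}

\begin{proof}
The covariances converge to $\varrho_*\Gamma_1$ by \eqref{cov} and \eqref{clt}. A fixed linear combination of values of the process is a weighted sum of the $\xi_k(y)$ with coefficients $O(n^{-1/4})$. Apply Lemma \ref{lm-lind}.
\end{proof}

For the initial height in case (b) we quote Doukhan, Massart and Rio \cite[Theorem 1]{DMR}. Let $\alpha^{-1}(s)=\#\{j\in\Z_+:\alpha(j)>s\}$, and let $\mathcal Q(s)=\inf\{x\ge0:\mP(\abs{\eta_0(0)-\mu_0}>x)\le s\}$.

\begin{theorem}[\cite{DMR}]\label{thm-DMR}
Let $\eta_0$ be stationary and strongly mixing, with $\int_0^1\alpha^{-1}(s)\mathcal Q(s)^2\,ds<\infty$. Then the series $\varrho_0$ converges absolutely. If $\varrho_0>0$, then $\{\ell^{-1/2}g(\fl{\ell s})\}_{s\ge0}$ converges weakly to Brownian motion with variance $\varrho_0$ as $\ell\to\infty$.
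\end{theorem}

In case (b) the integral is finite by H\"older's inequality, because $\int_0^1\mathcal Q^{2+\delta}=\mE\abs{\eta_0(0)-\mu_0}^{2+\delta}$ and $\int_0^1(\alpha^{-1})^{1+2/\delta}\le C\sum_j(j+1)^{2/\delta}\alpha(j)$.

Define $B_n(w)=n^{-1/4}g(\fl{w\sqrt n})$ for $w\in\R$. Let $B_\infty=\sqrt{\varrho_0}B$, with $B$ a standard two-sided Brownian motion.

\begin{lemma}\label{lm-g}
In all three cases the series $\varrho_0$ converges absolutely and $\varrho_0\ge0$. Moreover $B_n\to B_\infty$ in finite-dimensional distributions, and for $1\le n\le\infty$,
\be\label{B-holder} \norm{B_n(w)-B_n(w')}_2\le C\bigl(\abs{w-w'}+n^{-1/2}\bigr)^{1/2}. \ee
\end{lemma}

\begin{proof}
Absolute convergence is trivial in case (a). In the other cases it is contained in Theorem \ref{thm-DMR} and Lemma \ref{lm-equil}. By stationarity,
\[ \mVar[g(y)-g(x)]=\sum_{j\in\Z}\bigl(\abs{y-x}-\abs j\bigr)^+\,\mCov[\eta_0(0),\eta_0(j)]. \]
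This gives \eqref{B-holder}, and also $\mVar[B_n(w)-B_n(w')]\to\varrho_0\abs{w-w'}$. Thus $\varrho_0\ge0$ and, since $B_n(0)=0$, the covariances of $B_n$ converge to those of $B_\infty$. If $\varrho_0=0$ we are done.

In case (a), $g(x)$ is a weighted sum of the $\eta_0(y)-\mu_0$. In case (c) it is the weighted sum $\sum_{k,y}\xi_{-k}(y)[p^k(x,y)-p^k(0,y)]$. The coefficients lie in $[-1,1]$ in both cases, so Lemma \ref{lm-lind} applies to linear combinations of values of $B_n$. In case (b), use stationarity to move the origin to the leftmost of the sites involved, and apply Theorem \ref{thm-DMR}.
\end{proof}

\begin{proposition}\label{pr-G}
The process $n^{-1/4}G(u_n(\cdot))$ converges in finite-dimensional distributions to the centered Gaussian process with covariance $\varrho_0\Gamma_2$.
\end{proposition}

\begin{proof}
By definition $n^{-1/4}G(u_n(z))=E\,B_n(Y_n(z))$. Write $Y_\infty=Y$. The process $E\,B_\infty(Y_\infty(\cdot))$ is centered Gaussian. Its covariance is $\varrho_0\Gamma_2$, by Fubini's theorem and $\mCov[B(w),B(w')]=\frac12(\abs w+\abs{w'}-\abs{w-w'})$. We show that it is the limit.

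For $k\in\N$ let $I_kB_n$ interpolate $B_n$ linearly between the nodes $j/k$, $\abs j\le k^2$, and be constant on each side of $[-k,k]$. Then $I_kB_n(w)=\sum_jB_n(j/k)\psi_j(w)$ with bounded continuous weights $\psi_j$. For fixed $k$, Lemma \ref{lm-g} and \eqref{clt} give
\[ E\,I_kB_n(Y_n(z))=\sum_{\abs j\le k^2}B_n(j/k)\,E\psi_j(Y_n(z))\ \Rightarrow\ E\,I_kB_\infty(Y_\infty(z)), \]
jointly over any finite set of points $z$.

Next, $I_kB_n(w)$ is a convex combination of values of $B_n$ at points within distance $k^{-1}+(\abs w-k)^+\le(1+w^2)/k$ of $w$. By Minkowski's inequality, \eqref{B-holder} and Jensen's inequality, for $1\le n\le\infty$,
\[ \bigl\lVert E\,(B_n-I_kB_n)(Y_n(z))\bigr\rVert_2\le C\Bigl(\frac{1+E[Y_n(z)^2]}{k}+n^{-1/2}\Bigr)^{1/2}. \]
Since $E[Y_n(z)^2]$ is bounded in $n$, we conclude by letting $n\to\infty$ and then $k\to\infty$ \cite[Theorem 3.2]{bill}.
\end{proof}

Theorem \ref{thm-fd} is proved.

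\section{Height fluctuations: convergence on path space}\label{sec:tight}

The hypotheses of Theorem \ref{thm-path} are now in force. We need two textbook inequalities. For martingale differences $D_i$, Burkholder's inequality \cite[Theorem 2.10]{HH} followed by Minkowski's gives
\be\label{burk} \Bigl\lVert\sum_iD_i\Bigr\rVert_\kappa\le C\Bigl(\sum_i\norm{D_i}_\kappa^2\Bigr)^{1/2}. \ee
In particular, $\norm U_\kappa\le C\norm U_2$ for all weighted sums $U$ of a given i.i.d.\ family in $L^\kappa$.

The second is Davydov's inequality \cite[Corollary A.2]{HH}. If $U$ and $U'$ are measurable for two $\sigma$-algebras with strong mixing coefficient $\alpha$, and $1/a+1/a'<1$, then
\be\label{davy} \abs{\mCov[U,U']}\le8\,\alpha^{1-1/a-1/a'}\norm U_a\norm{U'}_{a'}. \ee

\begin{lemma}\label{lm-g-mom}
For all $x,y\in\Z$, $\norm{g(y)-g(x)}_\kappa\le C\abs{y-x}^{1/2}$.
\end{lemma}

\begin{proof}
In cases (a) and (c), $g(y)-g(x)$ is a weighted sum with variance at most $C\abs{y-x}$, so \eqref{burk} applies.

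In case (b), let $\zeta_i=\eta_0(i)-\mu_0$ and $\cF_i=\sigma\{\zeta_j:j\le i\}$. By duality and \eqref{davy}, with $a$ conjugate to $\kappa$ and $a'=\lambda$,
\[ \norm{\mE[\zeta_i\mid\cF_{i-k}]}_\kappa\le C\alpha(k)^{1/\kappa-1/\lambda}=:\gamma_k,\qquad k\ge0. \]
The $\gamma_k$ are summable by \eqref{mix}. Hence $\zeta_i=\sum_{k\ge0}D_{k,i}$ in $L^\kappa$, where
\[ D_{k,i}=\mE[\zeta_i\mid\cF_{i-k}]-\mE[\zeta_i\mid\cF_{i-k-1}],\qquad\norm{D_{k,i}}_\kappa\le2\gamma_k. \]
For fixed $k$ these are martingale differences in $i$. Apply \eqref{burk} to their sum over $x<i\le y$, and then sum over $k$.
\end{proof}

In the frame that moves with velocity $b$, put $H(m,j)=(G+N)(m,j+\fl{mb})$.

\begin{lemma}\label{lm-incr}
For all $(m,j),(m',j')\in\Z_+\times\Z$,
\be\label{incr} \norm{H(m,j)-H(m',j')}_\kappa\le C\bigl(1+\abs{j-j'}+\abs{m-m'}^{1/2}\bigr)^{1/2}. \ee
\end{lemma}

\begin{proof}
Let $u=(m,j+\fl{mb})$, $u'=(m',j'+\fl{m'b})$ and $d=E\abs{X_u-X_{u'}}$. The mean and variance of $X_u-X_{u'}$ give $d\le1+\abs{j-j'}+\sigma_1\abs{m-m'}^{1/2}$. By Minkowski's inequality, Lemma \ref{lm-g-mom} and Jensen's inequality,
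\[ \norm{G(u)-G(u')}_\kappa\le E\norm{g(X_u)-g(X_{u'})}_\kappa\le Cd^{1/2}. \]
By the triangle inequality, both $E\abs{X_u-\wt X_u}$ and $E\abs{X_{u'}-\wt X_{u'}}$ are at most $E\abs{X_u-\wt X_{u'}}+d$. So \eqref{cov} gives $\mVar[N(u)-N(u')]\le2\varrho_*d+C$. This increment is a weighted sum, and therefore $\norm{N(u)-N(u')}_\kappa\le C(1+d)^{1/2}$.
\end{proof}

Let $\omega_n(\e)=\sup\{\abs{\fluc_n(z)-\fluc_n(z')}:z,z'\in Q,\ \abs{z-z'}\le\e\}$.

\begin{lemma}\label{lm-chain}
There is a constant $C$ such that, for all $0<\e<1$,
\[ \limsup_{n\to\infty}\norm{\omega_n(\e)}_\kappa\le C\e^{1/4-3/(2\kappa)}. \]
\end{lemma}

\begin{proof}
By \eqref{split}, $\fluc_n(t,r)=n^{-1/4}H(m,j)+O(n^{-1/4})$ for a lattice point with $m=\fl{nt}$ and $j=r\sqrt n+O(1)$. Let $L$ be the smallest power of two above $(T+R+4)\sqrt n$, and $2^K$ the smallest above $2\sqrt{n\e}$. For large $n$ we have $1\le2^K\le L$, and the lattice points that come from $Q$ lie in $\Lambda=[0,L^2)\times[-L,L)$. Two points of $Q$ within distance $\e$ give lattice points with
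\be\label{close} \abs{m-m'}\le4^K,\qquad\abs{j-j'}\le2^K. \ee

For $0\le k\le K$ let $\Lambda_k=\Lambda\cap(4^k\Z\times2^k\Z)$, and let $\pi_k:\Lambda_0\to\Lambda_k$ round both coordinates down. Call two points of $\Lambda_k$ neighbors if $\abs{m-m'}\le4^{k+1}$ and $\abs{j-j'}\le2^{k+1}$. Let $M_k$ be the maximum of $\abs{H(w)-H(w')}$ over such pairs $w,w'$. There are at most $C(L2^{-k})^3$ pairs, so \eqref{incr} gives
\[ \norm{M_k}_\kappa\le C(L2^{-k})^{3/\kappa}\,2^{k/2}. \]

For $w\in\Lambda_0$ and $k<K$, the points $\pi_kw$ and $\pi_{k+1}w$ are neighbors in $\Lambda_k$. If $w$ and $w'$ satisfy \eqref{close}, then $\pi_Kw$ and $\pi_Kw'$ are neighbors in $\Lambda_K$. Thus $\abs{H(w)-H(w')}\le2\sum_{k=0}^KM_k$ for all such $w,w'$. Since $\kappa>6$,
\[ \sum_{k=0}^K\norm{M_k}_\kappa\le CL^{3/\kappa}\,2^{K(1/2-3/\kappa)}\le Cn^{1/4}\e^{1/4-3/(2\kappa)}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-path}]
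Take a rectangular grid in $Q$ that contains the corners and has cells of diameter at most $\e$. Let $\tau_\e:Q\to Q$ round both coordinates down to this grid. By Theorem \ref{thm-fd}, the step functions $\fluc_n\circ\tau_\e$ converge weakly to $Z\circ\tau_\e$ in $D_2$. As $\e\to0$, $Z\circ\tau_\e\to Z$ uniformly, by continuity of $Z$. The Skorohod distance from $\fluc_n$ to $\fluc_n\circ\tau_\e$ is at most $\omega_n(\e)$. By Lemma \ref{lm-chain}, this tends to zero in probability as first $n\to\infty$ and then $\e\to0$. Hence $\fluc_n\Rightarrow Z$ by \cite[Theorem 3.2]{bill}.
\end{proof}

\begin{remark}[The exponent six]
Suppose that $\fluc_n\Rightarrow Z$ in $D_2$, with $T,R>0$. Since $Z$ is continuous, $\omega_n(Cn^{-1/2})\to0$ in probability. By \eqref{harness},
\[ \xi_{m+1}(x)=\sum_yp(y-x)\bigl[h_{m+1}(x)-h_m(y)\bigr]. \]
So for some $c>0$, a deterministic set of at least $cn^{3/2}$ noise variables is bounded in absolute value by $n^{1/4}\omega_n(Cn^{-1/2})+C$. By independence, $n^{3/2}\mP(\abs{\xi_0(0)}>n^{1/4})\to0$, that is, $x^6\mP(\abs{\xi_0(0)}>x)\to0$ as $x\to\infty$. Thus Theorem \ref{thm-path} is false for every $\kappa<6$. We do not treat the boundary case $\kappa=6$. The same count of sites lies behind the six moment threshold for directed polymers \cite{DZ}.
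\end{remark}

\end{document}
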